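\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\K}{{\mathbb K}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\bx}{{\boldsymbol x}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fr}{{\mathfrak r}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Eigenschemes and truncated polynomial rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abo, Eklund, Kahle, and Peterson found a primary decomposition of the eigenscheme of a square matrix and showed that the dimensions and degrees of its components record the Jordan canonical form. We give a short, elementary proof of their theorem. Each component is the kernel of a monomial map to a polynomial ring over $\K[\eps]/\langle\eps^s\rangle$, and the whole statement follows by applying these maps to one spanning set of monomials. The proof works over any field containing the eigenvalues and treats all eigenvalues at once.
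\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{Motivation}
Let $A$ be an $r\times r$ matrix over a field $\K$ and let $\bx$ be a column of $r$ variables. The $2\times2$ minors of $(A\bx\mid\bx)$ generate an ideal $I_A$ whose non-trivial zeros are the eigenvectors of $A$. The subscheme $Z_A\subseteq\P^{r-1}$ that it defines is the \emph{eigenscheme} of $A$. Suppose that all eigenvalues of $A$ lie in $\K$. The main theorem of H.~Abo, D.~Eklund, T.~Kahle, and C.~Peterson \cite[Corollary~4.8]{AEKP} is an explicit irredundant primary decomposition of $I_A$, together with the Hilbert functions of its components. There is one component for each pair $(\lambda,s)$ such that $A$ has a Jordan block of eigenvalue $\lambda$ and size $s$. Its degree is $s$, and its dimension is one less than the number of blocks of eigenvalue $\lambda$ and size at least $s$.

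The proof in \cite{AEKP}, which is the only one we know in this generality, has several stages. For a single eigenvalue, it starts from a Gr\"obner basis theorem of \cite{ZZ} and derives Gr\"obner bases for $I_A$ and for the proposed components. It establishes the intersection by induction and the Hilbert functions by a recursion. It then shows that the components are cellular and deduces that they are primary from the theory of binomial ideals \cite{ES}. A determinant computation and another induction handle several eigenvalues. The purpose of this paper is to replace all of these stages by one direct argument.

\subsection*{Results}
We prove the full theorem, with the same components, as Theorem~\ref{thm:main}. Beyond the existence of the Jordan canonical form, the proof uses little more than the definition of a primary ideal.

The idea is to parametrize the components. Over $\K[\eps]/\langle\eps^s\rangle$, a Jordan block of eigenvalue $\lambda$ and size at least $s$ has the eigenvector
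\[
(1,\eps,\dots,\eps^{s-1},0,\dots,0)^T
\]
with eigenvalue $\lambda+\eps$. A linear combination of these vectors with indeterminate coefficients $y_b$, one for each such block $b$, defines a ring homomorphism $x_{b,i}\mapsto\eps^iy_b$. Its kernel contains $I_A$, and it is primary because every zerodivisor of the target is nilpotent. Modulo $I_A$, each monomial is zero or can be brought to a simple normal form. Each of our homomorphisms sends the normal monomials that it does not kill to distinct basis elements, and no normal monomial is killed by all of them. This gives the intersection, the generators of the components, and their Hilbert functions together.

The linear algebra consequences drawn in \cite{AEKP} then take a few lines each. Since embedded components are not unique, we also show how to read off the block sizes without choosing a decomposition (Proposition~\ref{prop:intrinsic}).

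\subsection*{Jordan blocks in commutative algebra}
Theorem~\ref{thm:main} and Corollaries~\ref{cor:jordan}--\ref{cor:diagonal} are due to \cite{AEKP}; our contribution to them is the proof. Its ingredients also have precedents. The substitution $x_{b,i}\mapsto\eps^iy_b$ is a truncation of the usual parametrization of a rational normal scroll \cite{Harris}. Encoding a Jordan chain as a vector of polynomials in $\eps$ is the classical device of root polynomials \cite{GLR}. The two rewriting rules in Lemma~\ref{lem:span} are known: the one for equal eigenvalues underlies \cite[Lemmas~3.7 and~3.8]{AEKP}, and the one for distinct eigenvalues is \cite[Lemma~4.2(vi)]{NTV}. Both are proved again below.

The closest later work we know is by R.~Ramkumar and A.~Sammartano \cite[Theorem~3.6]{RS}. They decompose the ideal of minors of a concatenation of scroll blocks and Jordan blocks with \emph{pairwise distinct} eigenvalues. That ideal is Cohen--Macaulay, so they can count multiplicities, and they identify the local ring belonging to a Jordan block of size $s$ with a ring $F[z]/\langle z^s\rangle$ over a field $F$. Our homomorphisms can be viewed as global versions of this local description. They also apply to repeated eigenvalues, where embedded components occur.

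\subsection*{Organization}
Section~\ref{sec:eigenschemes} writes down the generators of $I_A$ in Jordan coordinates. Section~\ref{sec:jordan} proves the theorem. Section~\ref{sec:data} derives the consequences for the Jordan canonical form.

\section{Eigenschemes in Jordan coordinates}
\label{sec:eigenschemes}

Throughout, $\K$ is an arbitrary field, $R=\K[\bx]$ has its standard grading, and the characteristic polynomial of $A\in\K^{r\times r}$ splits over $\K$.

Write $A=CJC^{-1}$ with $J$ a Jordan matrix, and put $\bx'=C^{-1}\bx$. Then
\[
(A\bx\mid\bx)=C\,(J\bx'\mid\bx').
\]
Invertible row operations over $\K$ do not change the ideal of $2\times2$ minors. So $I_A$ is the ideal $I_J$ written in the coordinates $\bx'$, and we may assume that $A=J$.

\begin{notation}
Number the blocks of $J$ by $1,\dots,n$ so that their sizes satisfy $s_1\le\dots\le s_n$. Let $\lambda_b$ be the eigenvalue of block $b$. We call $(\lambda_b,s_b)$ the \emph{type} of $b$, and we write $T$ for the set of types that occur. The variables of block $b$ are $x_{b,0},\dots,x_{b,s_b-1}$, and we set $x_{b,i}=0$ for $i\ge s_b$.
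\end{notation}

The entry of $J\bx$ in row $(b,i)$ is $\lambda_bx_{b,i}+x_{b,i+1}$. Hence $I_J$ is generated by
\begin{equation}
\label{eq:minor}
(\lambda_b-\lambda_c)\,x_{b,i}\,x_{c,j}+x_{b,i+1}\,x_{c,j}-x_{b,i}\,x_{c,j+1},
\qquad 1\le b,c\le n,\quad i,j\ge0 .
\end{equation}
No upper bounds on $i$ and $j$ are needed, since the expression is zero when $i\ge s_b$ or $j\ge s_c$.

\begin{example}
\label{ex:small}
Let $J$ be nilpotent with blocks of sizes $1$ and $2$, and abbreviate $(x_{1,0},x_{2,0},x_{2,1})$ to $(u,v,w)$. Then
\[
I_J=\langle uw,w^2\rangle=\langle w\rangle\cap\langle u,w^2\rangle ,
\]
so $Z_J$ is a line with an embedded point. The two components are the kernels of the substitutions $(u,v,w)\mapsto(y_1,y_2,0)$ and $(u,v,w)\mapsto(0,y_2,\eps y_2)$, where $\eps^2=0$.
\end{example}

\section{Ideals of Jordan matrices}
\label{sec:jordan}

We first find a spanning set for $R/I_J$ and then use it to decompose $I_J$.

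\subsection{Monomials modulo $I_J$}

\begin{definition}
A monomial of degree $d\ge1$ is \emph{normal} if it has the form
\begin{equation}
\label{eq:normal}
x_{b_1,e}\,x_{b_2,0}\cdots x_{b_d,0},
\qquad b_1\le\dots\le b_d,\quad \lambda_{b_1}=\dots=\lambda_{b_d},\quad 0\le e<s_{b_1}.
\end{equation}
Its \emph{head} is the variable $x_{b_1,e}$.
\end{definition}

\begin{lemma}
\label{lem:span}
The $\K$-vector space $R/I_J$ is spanned by $1$ and the normal monomials.
\end{lemma}

\begin{proof}
If $\lambda_b\ne\lambda_c$, then \eqref{eq:minor} expresses $x_{b,i}x_{c,j}$ modulo $I_J$ in terms of $x_{b,i+1}x_{c,j}$ and $x_{b,i}x_{c,j+1}$. These products are zero for large $i+j$, so descending induction on $i+j$ gives $x_{b,i}x_{c,j}\in I_J$. Thus we need only consider monomials $x_{b_1,i_1}\cdots x_{b_d,i_d}$ with $b_1\le\dots\le b_d$ whose blocks share one eigenvalue.

If $\lambda_b=\lambda_c$, then \eqref{eq:minor} says that $x_{b,i}x_{c,j+1}\equiv x_{b,i+1}x_{c,j}$ modulo $I_J$. Applying this repeatedly, we obtain
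\[
x_{b_1,i_1}\cdots x_{b_d,i_d}\equiv x_{b_1,e}\,x_{b_2,0}\cdots x_{b_d,0},
\qquad e=i_1+\dots+i_d .
\]
The right side is normal if $e<s_{b_1}$, and it is zero otherwise.
\end{proof}

\subsection{Primary decomposition of $I_J$}
For $\tau=(\lambda,s)\in T$, let
\[
B_\tau=\{\,b\mid\lambda_b=\lambda,\ s_b\ge s\,\}
\qquad\text{and}\qquad m_\tau=|B_\tau| .
\]
We call the variable $x_{b,i}$ \emph{$\tau$-active} if $b\in B_\tau$ and $i<s$. The components and their radicals will be
\[
\fq_\tau=I_J+\langle\text{variables that are not $\tau$-active}\rangle,
\qquad
\fp_\tau=\langle x_{b,i}\mid b\notin B_\tau\text{ or }i\ge1\rangle .
\]
Give the ring $S_\tau=\K[\eps,\,y_b\mid b\in B_\tau]/\langle\eps^s\rangle$ the grading with $\deg\eps=0$ and $\deg y_b=1$. Define a graded $\K$-algebra homomorphism
\[
\varphi_\tau:R\longrightarrow S_\tau,
\qquad
\varphi_\tau(x_{b,i})=
\begin{cases}
\eps^iy_b&\text{if }b\in B_\tau,\\
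0&\text{otherwise.}
\end{cases}
\]
This formula remains valid for $i\ge s_b$, because $\eps^{s_b}=0$ when $b\in B_\tau$. The variables killed by $\varphi_\tau$ are exactly those that are not $\tau$-active.

\begin{proposition}
\label{prop:kernel}
Each $\varphi_\tau$ has kernel $\fq_\tau$ and is surjective in every positive degree. Moreover, $I_J=\bigcap_{\tau\in T}\fq_\tau$.
\end{proposition}

\begin{proof}
If $b$ or $c$ is not in $B_\tau$, then $\varphi_\tau$ kills every term of \eqref{eq:minor}. Otherwise $\lambda_b=\lambda_c$, and the images of the last two terms cancel. Hence $I_J\subseteq\fq_\tau\subseteq\ker\varphi_\tau$.

Let $N_\tau$ be the set of normal monomials whose head is $\tau$-active. Every other normal monomial lies in $\fq_\tau$, since its head does. If the monomial \eqref{eq:normal} is in $N_\tau$, then $s\le s_{b_1}\le\dots\le s_{b_d}$, so all of its blocks lie in $B_\tau$ and its image is
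\[
\eps^e\,y_{b_1}\cdots y_{b_d},\qquad 0\le e<s .
\]
Every monomial of positive degree in $S_\tau$ arises in this way exactly once. So $\varphi_\tau$ maps $N_\tau$ bijectively onto a basis of the positive degree part of $S_\tau$. This proves the surjectivity.

Now let $f\in R$. By Lemma~\ref{lem:span}, we can write
\[
f\equiv a+\sum_{M\text{ normal}}a_MM\pmod{I_J}
\]
with $a,a_M\in\K$. If $\varphi_\tau(f)=0$, then the previous paragraph shows that $a=0$ and that $a_M=0$ for all $M\in N_\tau$. The remaining terms lie in $\fq_\tau$, so $f\in\fq_\tau$. If $\varphi_\tau(f)=0$ for every $\tau$, then all the coefficients vanish, because the monomial \eqref{eq:normal} belongs to $N_\tau$ for $\tau=(\lambda_{b_1},s_{b_1})$. In that case $f\in I_J$.
\end{proof}

\begin{theorem}[Abo, Eklund, Kahle, and Peterson \cite{AEKP}]
\label{thm:main}
The equality
\[
I_J=\bigcap_{\tau\in T}\fq_\tau
\]
is an irredundant primary decomposition. For $\tau=(\lambda,s)\in T$, the radical of $\fq_\tau$ is $\fp_\tau$, and
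\[
\dim_\K(R/\fq_\tau)_d=s\binom{d+m_\tau-1}{d}\qquad\text{for all }d\ge1 .
\]
In particular, $\fq_\tau$ defines a scheme of dimension $m_\tau-1$ and degree $s$.
\end{theorem}

\begin{proof}
Proposition~\ref{prop:kernel} gives the equality. It also identifies $R/\fq_\tau$ with a subring of $S_\tau$ that agrees with $S_\tau$ in positive degrees, which gives the Hilbert function.

Every element of $\langle\eps\rangle\subset S_\tau$ is nilpotent. Every element $g\notin\langle\eps\rangle$ is a non-zerodivisor. Indeed, expand $g=g_0+\eps g_1+\cdots$ and a non-zero $h=\eps^kh_k+\cdots$ in powers of $\eps$, with $k<s$ and with $g_0,h_k$ non-zero polynomials in the $y_b$. Then $gh=\eps^kg_0h_k+\cdots\ne0$. Hence $\fq_\tau=\ker\varphi_\tau$ is primary, with radical $\varphi_\tau^{-1}(\langle\eps\rangle)=\fp_\tau$.

The primes $\fp_\tau$ are distinct, because $\fp_\tau$ determines $B_\tau$, and $\tau$ is the type of a smallest block in $B_\tau$. Finally, let $b$ be a block of type $\tau$. The variable $x_{b,s-1}$ is active for a type $(\lambda',s')$ exactly when $\lambda'=\lambda$ and $s-1<s'\le s$, that is, only for $\tau$. So it lies in every component except $\fq_\tau$, and no component can be omitted.
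\end{proof}

\begin{remark}
These are the components of \cite[Corollary~4.8]{AEKP}. In the notation used there, take $\tau=(\lambda_i,r^{(i)}_j)$, so that $m_\tau=k^{(i)}_1+\dots+k^{(i)}_j$. The variables that are not $\tau$-active are the generators of their ideals $\fp_i$ (other eigenvalues), $I_{j,2}$ (smaller blocks), and $I_{j,1}$ (positions beyond the first $s$). Every minor involving a row from another eigenvalue lies in $\fp_i$. Thus $\fq_\tau=\langle\fq_{\lambda_i,j}\rangle+\fp_i$. The restriction $d\ge1$ is implicit in their formula, since the Hilbert function has value $1$ in degree zero.
\end{remark}

\section{Jordan data of an eigenscheme}
\label{sec:data}

The linear space defined by $\fp_\tau$ is spanned by the first basis vectors of the blocks in $B_\tau$, which are eigenvectors for the eigenvalue of $\tau$. So components with the same eigenvalue have nested supports, and components with different eigenvalues have disjoint supports in $\P^{r-1}$. The decomposition therefore shows which components belong to a common eigenvalue.

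\begin{corollary}
\label{cor:jordan}
Suppose that the components in Theorem~\ref{thm:main} with eigenvalue $\lambda$ have degrees $d_1>\dots>d_\ell$ and respective dimensions $\delta_1,\dots,\delta_\ell$. Put $\delta_0=-1$. Then the Jordan blocks with eigenvalue $\lambda$ have sizes $d_1,\dots,d_\ell$, and exactly $\delta_j-\delta_{j-1}$ of them have size $d_j$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main}, the $d_j$ are the sizes that occur, and $\delta_j+1$ blocks with eigenvalue $\lambda$ have size at least $d_j$.
\end{proof}

For an eigenvalue $\lambda$, let $\fn_\lambda$ be generated by the variables of the blocks with eigenvalue different from $\lambda$. It is the ideal of the generalized eigenspace of $\lambda$.

\begin{corollary}
\label{cor:span}
We have $I_J=\bigcap_\lambda(I_J+\fn_\lambda)$. The smallest linear subspace of $\P^{r-1}$ that contains the scheme of $I_J+\fn_\lambda$ is the projectivized generalized eigenspace of $\lambda$.
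\end{corollary}

\begin{proof}
Theorem~\ref{thm:main}, applied in $R/\fn_\lambda$ to the blocks with eigenvalue $\lambda$, gives $I_J+\fn_\lambda=\bigcap_{s}\fq_{(\lambda,s)}$, where $s$ runs over the sizes of those blocks. This proves the first claim. It also shows that $I_J+\fn_\lambda$ is saturated, as no $\fp_\tau$ contains all the variables. Since $I_J$ is generated by quadrics, the linear forms in $I_J+\fn_\lambda$ are those in $\fn_\lambda$.
\end{proof}

\begin{corollary}
\label{cor:diagonal}
The matrix $A$ is diagonalizable if and only if $I_A$ is radical, and this holds if and only if $Z_A$ is reduced.
\end{corollary}

\begin{proof}
If all blocks have size $1$, then each $S_\tau$ is a domain. So $I_J$ is an intersection of primes and $Z_J$ is reduced. Suppose instead that a block $b$, of type $\tau$, has size at least $2$. The variable $x_{b,1}$ lies in every associated prime, so it is nilpotent modulo $I_J$. However, $\varphi_\tau(x_{b,0}^k\,x_{b,1})=\eps y_b^{k+1}\ne0$ for all $k\ge0$. Thus $I_J$ is not radical, and $x_{b,1}/x_{b,0}$ is a non-zero nilpotent function on an open subscheme of $Z_J$.
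\end{proof}

Corollary~\ref{cor:jordan} refers to the particular decomposition in Theorem~\ref{thm:main}. In Example~\ref{ex:small}, the embedded component could be replaced by $\langle u^k,uw,w^2\rangle$, of degree $k+1$, for any $k\ge1$. The associated primes $\fp_\tau$, and with them the numbers $m_\tau$, do not depend on such choices. The block sizes can also be recovered without them.

\begin{proposition}
\label{prop:intrinsic}
Let $\tau=(\lambda,s)\in T$. Then $s$ is the least positive integer $k$ such that the $k$-th power of the nilradical of $(R/I_J)_{\fp_\tau}$ is zero.
\end{proposition}

\begin{proof}
Let $\fr=\sqrt{I_J}=\bigcap_{\sigma\in T}\fp_\sigma$. A component $\fq_\sigma$ with $\sigma=(\lambda',s')$ remains a proper ideal after localizing at $\fp_\tau$ only if $\fp_\sigma\subseteq\fp_\tau$. In that case $B_\tau\subseteq B_\sigma$, so $s'\le s$. Since $\varphi_\sigma(\fr)\subseteq\langle\eps\rangle$, we get $\fr^s\subseteq\fq_\sigma$. Hence $\fr^s$ becomes zero in $(R/I_J)_{\fp_\tau}$.

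If $s\ge2$, choose $b\in B_\tau$. Then $x_{b,1}\in\fr$ and $\varphi_\tau(x_{b,1}^{s-1})=\eps^{s-1}y_b^{s-1}\ne0$. As $\fq_\tau$ is $\fp_\tau$-primary, no element outside $\fp_\tau$ multiplies $x_{b,1}^{s-1}$ into $\fq_\tau$, and so none multiplies it into $I_J$. Thus $\fr^{s-1}$ remains non-zero in $(R/I_J)_{\fp_\tau}$.
\end{proof}

\end{document}
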